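# Phase separation and an exact tricritical point in the spin-orbit coupled one dimensional Fermi gas in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractive Hubbard chain with spin-orbit coupling and a transverse magnetic field by rigorous analytic methods. Numerical work found a polarized insulator, two superconducting phases and a band insulator (BI). We prove that at strong coupling the phase diagram also contains a region of phase separation, which ends at a quantum tricritical point on the BI boundary. We locate this point in closed form. On one side of it the boundary is known exactly and the transition is continuous. On the other side the holes form a self-bound liquid and the density jumps. At every coupling, we obtain the exact BI boundary above an explicit field. We also show that just past the pairing threshold the boundary is set by neither single holes nor pairs.

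## I. Introduction

Spin-orbit coupling (SOC) and a transverse field turn an on-site attraction into an effective $p$-wave interaction. The one dimensional Fermi gas with these ingredients is therefore a standard model for topological pairing with conserved particle number. No exact solution is known, and the field removes the spin reflection positivity available for the attractive Hubbard model [1].

Chan [2] computed the phase diagram with the DMRG and iTEBD methods. That work found a polarized insulator, a superconducting (SC) phase, a Luther-Emery (LE) phase and a band insulator (BI), with boundaries read off from kinks in the density and magnetization. Other DMRG studies examined finite momentum pairing and the parity gap [3–6]. Ruhman, Berg and Altman described the two superconducting phases by an effective field theory [7], in which the transition between them can be preempted by phase separation [8]. To our knowledge, no earlier work proves the position or the order of a transition out of the BI in the microscopic model.

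Near the BI the holes are dilute and behave as spinless fermions. Zero-range fermions beyond a $p$-wave resonance are dual to attractive bosons [9], which collapse into clusters [10]. Finite-range corrections have been treated by the asymptotic Bethe ansatz [11]. Effective theories predict that a three-body repulsion turns the bosonic collapse into a liquid [12,13]. Whether a liquid or a gas of small molecules forms first has been debated [14,15]. Law and Feldman [15] sketched a proof that the liquid wins for hard-core particles that interact only with their neighbors, and they asked for a rigorous description of the critical point. We use their idea of a product trial state in the interparticle distances. Their argument does not apply directly, because our particles carry spin, pass through each other and have an induced three-body interaction.

Our main finding is that, for any nonzero hopping and SOC and a sufficiently strong field, the BI boundary changes from continuous to first order exactly at the two-body threshold $|U|=u_c(h)$. In the units $t=\alpha=1$ of Ref. [2],

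$$\frac{8}{u_c}=\sqrt{\frac{h+2}{h-2}}-\sqrt{\frac{h}{h+4}} .$$

Up to this threshold no number of holes binds. Just beyond it any two clusters bind to each other, and a whole interval of fillings is phase separated. Two further results hold without the strong coupling assumption, and so apply at the value $U=-2$ used in Ref. [2].

In Sec. II we introduce the model. In Sec. III we solve the two-body threshold problem and derive a many-body operator identity from it. The results on the phase diagram are stated and proved in Sec. IV. We conclude in Sec. V.

## II. Model

The Hamiltonian of Ref. [2] is

$$
\begin{aligned}
\mathcal H={}&-t\sum_{j,\sigma}(c^\dagger_{j\sigma}c_{j+1\sigma}+\text{h.c.})
-\alpha\sum_j\big[i(c^\dagger_{j\uparrow}c_{j+1\uparrow}-c^\dagger_{j\downarrow}c_{j+1\downarrow})+\text{h.c.}\big]\\
&-h\sum_j(c^\dagger_{j\uparrow}c_{j\downarrow}+\text{h.c.})+U\sum_jn_{j\uparrow}n_{j\downarrow}-\mu\sum_jn_j .
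\end{aligned}\tag{1}
$$

Throughout we take $t,\alpha>0$, $U=-u<0$ and $h>2\alpha^2/t$, so that the hole band has a single minimum. We write

$$\lambda=\alpha/t,\qquad t'=t+\alpha^2/t,\qquad m=2h-4\alpha^2/t>0 .$$

All matrix elements are real in terms of $a_j=(c_{j\uparrow}+c_{j\downarrow})/\sqrt2$ and $d_j=i(c_{j\uparrow}-c_{j\downarrow})/\sqrt2$. The map $a_j\to(-1)^jd_j^\dagger$, $d_j\to-(-1)^ja_j^\dagger$ sends $\mu$ to $U-\mu$ and the BI to the vacuum. We apply it and call the holes particles. Up to a constant, $\mathcal H$ becomes $H-\nu N$, where

$$H=K-uD,\qquad \nu=\mu_0-\mu,\qquad \mu_0=2t+h+U. \tag{2}$$

Here $D=\sum_j\Delta_j^\dagger\Delta_j$, with $\Delta_j=d_ja_j$, counts doubly occupied sites. With $\nabla O_j=O_{j+1}-O_j$, the kinetic energy is

$$K=\sum_j\big[tP_j^\dagger P_j+t'\,\nabla d_j^\dagger\nabla d_j+m\,d_j^\dagger d_j\big],\qquad P_j=\nabla a_j+\lambda(d_j+d_{j+1}). \tag{3}$$

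In momentum space,

$$K(k)=\begin{pmatrix}\xi-h&-ig\\ ig&\xi+h\end{pmatrix},\qquad \det K(k)=(\xi-h)w, \tag{4}$$

where $\xi=h+2t(1-\cos k)$, $g=2\alpha\sin k$ and $w=m+2t'(1-\cos k)$.

Let $E_N$ be the bottom of the $N$-particle spectrum of $H$ on the infinite chain. It is subadditive and $E_1=0$. Hence it is nonincreasing, and $e_*=\lim E_N/N=\inf E_N/N$. The BI is the ground state exactly for

$$\mu\ge\mu_{\rm BI}=\mu_0-e_* . \tag{5}$$

The pressure is $\mathcal P(\nu)=\sup_L[-L^{-1}\min\operatorname{spec}(H-\nu N)]$, taken over open chains of $L$ sites. By subadditivity this is also the limit $L\to\infty$. The pressure is convex and vanishes exactly for $\nu\le e_*$. Its slope is the hole density $2-n$, so the density jump at the BI boundary is $n_0=\mathcal P'(e_*+)$.

We order the particle positions as $x_1\le\dots\le x_N$. A hop changes exactly one of them by $\pm1$. Two standard facts will be used repeatedly. First, on states supported where $x_i<x_{i+1}$, the energy is the energy of the first $i$ particles plus that of the others. Second, the IMS localization formula [16] gives, for a bounded real function $F$ of the positions,

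$$\big|\langle F\Psi,(H-E)F\Psi\rangle-\operatorname{Re}\langle F^2\Psi,(H-E)\Psi\rangle\big|\le C\langle\Psi,|\nabla F|^2\Psi\rangle . \tag{6}$$

Here $|\nabla F|^2$ is the sum of the squared changes of $F$ over all single hops. The positive constants $c,C$ never depend on the particle number and are locally uniform in $h$.

For an operator $O$ with translates $O_j$ and a given state $\Psi$, we write $[\![O]\!]^2=\sum_j\|O_j\Psi\|^2$. In estimates, symbols such as $K$ also denote expectation values in $\Psi$.

## III. Pairing threshold

Define $u_c$ by

$$\frac1{u_c}=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\xi+h}{2\xi w}=\frac12\Big[I_w+h\,\frac{t'I_w-tI_\xi}{t'h-tm}\Big], \tag{7}$$

where $I_w=[m(m+4t')]^{-1/2}$ and $I_\xi=[h(h+4t)]^{-1/2}$. The singularity at $t'h=tm$ is removable. Because $w\le\xi+h$, the integrand decreases with $h$, and $u_c(h)$ increases from $0$ to $\infty$. We write $H_c=K-u_cD$ and $\delta=u-u_c$.

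Let $\varphi(k)=u_c(\xi+h)/(2\xi w)$, $v(k)=u_ch/\xi$ and

$$\psi(k)=\varphi(k)\begin{pmatrix}-ig/(\xi-h)&1\\-1&-ig/(\xi+h)\end{pmatrix}. \tag{8}$$

With Pauli matrices $\tau$ in the $(a,d)$ basis, multiplication gives

$$2K\psi=iu_c\tau_y-v\tau_x,\qquad G:=\psi^\dagger K\psi=\frac{u_c\varphi}{2\xi}\begin{pmatrix}\xi+h&ig\\-ig&\xi-h\end{pmatrix}. \tag{9}$$

Let $x,y$ label a site together with a species, let $c_x$ be the corresponding annihilator, and let $\Delta_x$ act on the site of $x$. The kernel $\psi(x,y)$, defined as a principal value, is real and antisymmetric. We write $\psi(r)$ for its block between sites $j$ and $j+r$. Then $\psi_{ad}(0)=1$ and

$$\psi_{aa}(r)=-\lambda\sum_{r'}\operatorname{sgn}(r-r')\varphi(r').$$

As $r\to\infty$, $\psi_{aa}(r)$ tends exponentially to $-\gamma$, where $\gamma=\lambda u_c/m$. The other entries decay exponentially. Equation (9) implies $K\psi+\psi K=iu_c\tau_y$, so $\psi$ is a bounded zero-energy two-body solution of $H_c$.

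We now define dressed operators that annihilate this solution:

$$\zeta_y=c_y^\dagger\Delta_y,\qquad \hat c_x=c_x-\sum_y\psi(x,y)\zeta_y .$$

Only $\nabla\hat a$ and $\hat d$ will appear, and their kernels decay exponentially. Let $\hat K\ge0$ be Eq. (3) with dressed operators. Sums of squares of a similar kind define the solvable pairing models of Refs. [17,18].

Expand $\hat K$ with Eq. (9). The $\tau_y$ term contributes $-2u_cD$. The on-site part of $G$ contributes $u_cD$, because on one site $\zeta_x^\dagger\zeta_y=\delta_{xy}\Delta_x^\dagger\Delta_x$. For any particle number we obtain

$$
\begin{aligned}
H_c&=\hat K+R_2+R_3,\\
R_2&=-\sum_{i\ne j}v(i-j)\operatorname{Re}\,(d_ja_i)^\dagger(\Delta_j-\Delta_i),\\
R_3&=-{\sum_{x,y}}'G(x,y)\zeta_x^\dagger\zeta_y={\sum_{x,y}}'G(x,y)(c_y\Delta_x)^\dagger c_x\Delta_y ,
\end{aligned}\tag{10}
$$

where the prime restricts the sum to different sites. Normal ordering $a_i\hat d_j$ also gives

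$$d_ja_i=\varphi(i-j)\Delta_i-a_i\hat d_j+\sum_y\psi(d_j,y)\,c_y^\dagger a_i\Delta_y . \tag{11}$$

**Lemma 1.** *On two-particle states, $H_c\ge c\hat K$.*

*Proof.* Take momenta $q/2\pm k$, and define $\tilde k$ by $\cos\tilde k=\cos(q/2)\cos k$. Put $A=2\xi(\tilde k)$, $g_-=4\alpha\cos(q/2)\sin k$ and $g_+=4\alpha\sin(q/2)\cos k$. Let $F$ be the singlet diagonal element of the inverse two-body kinetic energy. Eliminating the three triplets gives

$$F^{-1}=A-\frac{g_-^2}{A}\Big(1+\frac{4h^2}{A^2-4h^2-g_+^2}\Big).$$

For $\tilde k\neq0$ we have $g_-^2+g_+^2\le4g(\tilde k)^2<A^2-4h^2$. Hence $F$ is at most the integrand of Eq. (7) evaluated at $\tilde k$. That integrand is a power series in $\cos\tilde k$ with positive coefficients, so

$$\int F\,\frac{dk}{2\pi}\le \frac1{u_c}-c\sin^2\frac q2 .$$

The Cauchy–Schwarz inequality at fixed $q$ then gives $H_c\ge c[\![\nabla\Delta]\!]^2$.

For two particles, $R_3$ and the last term of Eq. (11) vanish. Moreover,

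$$2\operatorname{Re}\sum_i\Delta_i^\dagger(\Delta_{i+r}-\Delta_i)=-[\![\Delta_r-\Delta_0]\!]^2 .$$

Thus $|R_2|\le C[\![\nabla\Delta]\!]^2+C\hat K^{1/2}[\![\nabla\Delta]\!]$, and $\hat K=H_c-R_2\le CH_c$. ∎

## IV. Phase diagram

Our results are summarized in two theorems. The first holds for every $h>2\alpha^2/t$. Define

$$\frac1{u_1}=\frac1{\sqrt{m(m+4t')}}+\frac1{2h}-\frac1{2\sqrt{h(h+2t)}} . \tag{12}$$

**Theorem 1.**

*(a) If $u\le u_1$, then $\mu_{\rm BI}=2t+h+U$.*

*(b) If $u>u_c$, then $\mu_{\rm BI}>2t+h+U$. For small $\delta>0$ one has $e_*\le E_4/4<E_2/2<E_1$. The BI is then destroyed while single holes and pairs are both still gapped.*

The ratio $u_1/u_c$ tends to one both as $h\downarrow2\alpha^2/t$ and as $h\to\infty$. For $t=\alpha=1$ and $U=-2$, part (a) gives $\mu_{\rm BI}=h$ for all $h\ge2.3$. Part (b) shows that this fails for $2<h<h_*\approx2.199$, where $u_c(h_*)=2$. Just below $h_*$, the BI borders neither a dilute SC phase of holes nor a dilute LE phase of pairs.

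**Theorem 2.** *There is an $h_0(t,\alpha)$ such that the following holds for each $h\ge h_0$.*

*(a) If $u\le u_c$, then $E_N=0$ for all $N$, $\mu_{\rm BI}=2t+h+U$, and $n_0=0$.*

*(b) There are $c,\delta_0>0$ such that, for $0<\delta<\delta_0$ and all $N,M\ge1$,*

$$E_{N+M}\le E_N+E_M-c\delta^2 . \tag{13}$$

*The density jumps by $n_0\ge c\delta$, and $n_0\to0$ as $\delta\downarrow0$.*

Thus $U=-u_c$, $\mu=2t+h-u_c$ is a tricritical point. Beyond it, for fillings $2-n_0<n<2$, the ground state energy is that of a mixture of the BI and a liquid of filling $2-n_0$. By particle-hole symmetry the same happens next to the empty lattice.

### A. Exact BI boundary

We prove Theorem 1(a) by showing $D\le K/u_1$. Let $\beta=g/(\xi+h)$ and $\varepsilon=(\xi-h)w/(\xi+h)$, and put $b_k=i\beta a_k$ and $\tilde d=d+b$. Completing the square in Eq. (4) gives $K=K_a+K_d$, where $a$ has dispersion $\varepsilon$ and $\tilde d$ has dispersion $\xi+h\ge2h$. Moreover,

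$$\Delta_j=\tilde d_ja_j+a_jb_j,\qquad [\![\tilde d_0a_0]\!]^2\le K_d/2h .$$

To bound $a_0b_0$, set $z=\tan(k/2)$ and $Q=\varepsilon/\beta=wz/\lambda$. A direct calculation gives

$$\Gamma(k,k'):=\frac{\beta(k)+\beta(k')}{Q(k)+Q(k')}=\frac{2\alpha\lambda\,[h+(h+2t)zz']}{[h+(h+2t)z^2]\,[h+(h+2t)z'^2]\,[m+4t'-4t'Y]},$$

where $Y=(1+zz')/[(1+z^2)(1+z'^2)]$ satisfies $|Y|\le1$. Expanding in powers of $Y$ shows that $\Gamma(k,k')=\sum_nf_n(k)f_n(k')$ with real $f_n$. Since $\beta$ and $Q$ are odd, anticommutation gives

$$a_0b_0=\frac i2\iint\Gamma(k,k')\,[Q(k)+Q(k')]\,a_{-k}a_{k'}=i\sum_n\Big(\int f_na_{-k}\Big)\Big(\int Qf_na_{k'}\Big),$$

with measure $dk/2\pi$ in each integral.

The first factor in the last sum has operator norm $\|f_n\|_2$, and $\sum_nQ^2f_n^2=\varepsilon$. The Cauchy–Schwarz inequality therefore gives $[\![a_0b_0]\!]^2\le\Pi K_a$, where

$$\Pi=\int\frac{\beta^2}{\varepsilon}=\int\Big(\frac1w-\frac1{\xi+h}\Big).$$

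Adding the two bounds, $D\le(\sqrt{K_d/2h}+\sqrt{\Pi K_a})^2\le(1/2h+\Pi)K=K/u_1$. ∎

### B. Three-body repulsion

Let $\mathcal N_\ell$ count the indices $i$ with $x_{i+2}-x_i\le\ell$. The next lemma is the only place where a strong field is needed.

**Lemma 2.** *For $h\ge h_0(t,\alpha)$ and every $\ell$ there is a $c_\ell>0$ such that, for all particle numbers,*

$$H_c\ge c_\ell\,\mathcal N_\ell . \tag{14}$$

*Proof.* In this proof the constants are independent of $h$. We have $u_c=2h+O(1)$, and the symbols $\varphi,\psi_{dd},v,G$ can be expanded in $1/h$ uniformly on any fixed complex strip. For any fixed $b>1$, the following therefore hold up to errors $O(h^{-1}b^{-3|r|})$:

- $\varphi(r)=\delta_{r0}$ and $\psi_{dd}(r)=0$.
- For $r\neq0$, $v(r)=2t\,\delta_{|r|1}$ and $G_{aa}(r)=(2t+t')\delta_{|r|1}$. The other entries of $G(r)$ are $O(1)\delta_{|r|1}$.

With errors of the same size in the coefficients of $\zeta$, the operators $\hat d_j$ and $\hat P_j$ become

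$$\eta_j=(1-a_j^\dagger a_j)d_j,\qquad P^0_j=\nabla\tilde a_j+\lambda(d_j+d_{j+1}),\qquad\text{where }\ \tilde a_j=(1-d_j^\dagger d_j)a_j .$$

Let $N_3$ be the expected number of bonds that carry at least three particles, and put $Z^2=\hat K+N_3$. Let $T_n$ be the largest $[\![c_xc_yc_z]\!]$ over triples of diameter at most $n$. Put $T=\sup_{n\ge1}b^{-n}T_n$, which is finite at fixed particle number.

*Step 1: $T\le CZ$.* If $x,y$ are within distance $n$ of the origin, normal ordering gives $[\![c_xc_y\zeta_z]\!]\le3b^{n+|z|}T$. Hence

$$[\![c_xc_yP^0_0]\!]+h^{1/2}[\![c_xc_y\eta_0]\!]\le CZ+C_bh^{-1/2}b^nT . \tag{15}$$

Clearly $T_1\le Z$. For $n\ge2$ we claim

$$T_n\le C_0(T_{n-1}+Z)+C_bh^{-1/2}b^nT,$$

with $C_0\ge1$ independent of $b$. There are two cases.

Suppose an end of the triple, say the right end $j$, is at least two sites away from the other two members $x,y$. On site $j$, the only common null vector of $\tilde a_j+\lambda d_j$ and $\eta_j$ is the empty state. So for either annihilator $c_j$ and any vector $\phi$,

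$$\|c_j\phi\|\le C\big(\|P^0_{j-1}\phi\|+\|\eta_j\phi\|+\|a_{j-1}\phi\|+\|d_{j-1}\phi\|\big).$$

Taking $\phi=c_xc_y\Psi$ and using Eq. (15) proves the claim in this case.

Otherwise the triple occupies three consecutive sites. If it contains some $d_j$, use $d_j=\eta_j-a_j^\dagger\Delta_j$. The first term is covered by Eq. (15) and the second by $T_1$. If the triple is $a_{-1}a_0a_1$, multiply the identity

$$a_0a_1=a_0P_0^0+a_0d_1^\dagger\Delta_1+\lambda\Delta_0-\lambda a_0d_1$$

by $a_{-1}$. Each resulting term has already been bounded.

Choosing $b=2C_0$ and then $h$ large gives $T\le CZ$.

*Step 2: the remainders.* Normal ordering shows that $(a_1-a_0)\nabla\hat a_0$ equals $\psi_{aa}(1)\nabla\Delta_0$ plus terms with three annihilators. Since $\psi_{aa}(1)\to-\lambda$, we get $[\![\nabla\Delta]\!]\le CZ$.

Let $X_j=\zeta_{a,j}^\dagger\zeta_{a,j+1}+\text{h.c.}$ and $X=\sum_jX_j$. Insert Eq. (11) into $R_2$. For $|i-j|=1$, the term $y=a_j$ is $a_i\zeta_{a,j}$ and contributes $2tX$. All other terms sum to $O(h^{-1/2})Z^2$, because $[\![\hat d]\!]\le Z/\sqrt m$.

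In $R_3$, the nearest-neighbor $aa$ entries give $-(2t+t')X$. The other nearest-neighbor terms contain some $\zeta_{d,j}$, which leaves a lone $d$ particle on site $j$. They are bounded by $CN_3^{1/2}[\![\Delta_{\pm1}\eta_0]\!]$, which is $O(h^{-1/2})Z^2$ by Eq. (15). Longer-range terms are $O(h^{-1})Z^2$. Therefore

$$H_c=\hat K-t'X+O(h^{-1/2})Z^2 . \tag{16}$$

*Step 3: one bond.* Let $\Psi_j$ be the part of $\Psi$ with at least three particles on the bond $(j,j+1)$. Then $P_j^0\Psi_j$ is the part of $P^0_j\Psi$ with at least two particles there. The estimate leading to Eq. (15) gives

$$t\sum_j\|P_j^0\Psi_j\|^2\le\hat K+O(h^{-1})Z^2 .$$

The components of the $\Psi_j$ with a lone $d$ on the bond have total norm $O(h^{-1/2})Z$. Three bond states remain. On the two states with a doubly occupied site next to an $a$ particle, $X_j$ has eigenvalues $\pm1$ and $P_j^{0\dagger}P^0_j=1+\lambda^2(1+X_j)$. Thus

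$$tP_j^{0\dagger}P_j^0-t'X_j=t'-tX_j\ge\alpha^2/t .$$

On the four-particle state the left side equals $2\alpha^2/t$. It follows that

$$\hat K-t'X\ge(\alpha^2/t)N_3-O(h^{-1/2})Z^2 .$$

We also have $\hat K-t'X\ge\hat K-t'N_3$. A convex combination of the two bounds, together with Eq. (16), gives $H_c\ge cZ^2$ for large $h$. Finally, $\mathcal N_\ell\le C\ell^2T_\ell^2\le C\ell^2b^{2\ell}Z^2$. ∎

### C. Edge of a cluster

We now fix $h$ and let $\delta\downarrow0$. Let $\Psi$ be a real normalized $N$-particle state with $\|(H-E_N)\Psi\|\le\delta^3$.

Let $\rho(s)$ be the distribution of the last gap $s=x_N-x_{N-1}$. For $s\ge1$, let $A_s$ and $B_s$ be the components of $\Psi$ with gap $s$ whose last particle is of species $a$ and $d$, respectively. They are wave functions of the other $N-1$ particles. Put

$$\epsilon_s=\|A_{s+1}-A_s\|^2+\|B_s\|^2,\qquad p=\delta+\rho(0)+\rho(1).$$

All $o(\cdot)$ terms below refer to $\delta\downarrow0$ at fixed auxiliary scales, and are uniform in $N$ and $\Psi$. We use a cutoff $\chi(s)$ that is $0$ for $s\le\ell$, is $1$ for $s\ge\ell^2$, and is linear in $\ln s$ in between.

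**Lemma 3.** *Assume Eq. (14), or $N=2$. For each fixed $s\ge1$,*

$$\rho(s)=|\psi(s)|^2\rho(0)+o(p),\qquad \sum_{s'\ge s}\epsilon_{s'}\le Ce^{-cs}p+o(p), \tag{17}$$

*where $|\psi(s)|^2$ is the sum of the squared entries. In particular, $p\le C(\delta+\rho(0))$ and $p\to0$.*

*Proof.* Since $E_{N-1}\ge E_N$, on states with $s\ge1$ the form $H-E_N$ dominates the kinetic energy of the last particle. Equation (6) with $F=1(s\ge1)$ bounds this kinetic energy by $Cp$. The discrete Hardy inequality then gives

$$\sum_s\frac{\rho(s)}{1+s^2}\le Cp .$$

Consequently,

$$\langle|\nabla\chi|^2\rangle\le\frac{Cp}{\ln^2\ell},\qquad \Pr(s\le\ell^2)\le C\ell^4p . \tag{18}$$

We next show that a third particle is rarely close to the edge. For each fixed $\ell_1$,

$$\Pr(x_N-x_{N-2}\le\ell_1)=o(p). \tag{19}$$

Number the gaps $s_1=s,s_2,\dots$ from the right. For a small angle $\vartheta$, define

$$\theta_1=\frac\pi2\chi(s_1),\qquad \theta_i=\vartheta\min\Big\{1,\frac{(s_i-\ell)_+}{\ell^3}\Big\}\quad(1<i<N),\qquad \theta_N=\frac\pi2 .$$

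The functions $F_i=\sin\theta_i\prod_{j<i}\cos\theta_j$ satisfy $\sum_iF_i^2=1$. They describe cutting off the last $I$ particles, where $\Pr(I=i)=\|F_i\Psi\|^2$.

Let $\mathcal E=\sum_i\langle F_i\Psi,H_c^{(i)}F_i\Psi\rangle$, where $H_c^{(i)}$ acts on the last $i$ particles. On $F_i\Psi$ we have $H-E_N\ge H_c^{(i)}-\delta(i-1)$. A hop changes at most two gaps, so

$$\sum_i|\nabla F_i|^2\le C\sum_i|\nabla\theta_i|^2\prod_{j<i}\cos^2\theta_j .$$

Equations (6) and (18) now give

$$\mathcal E\le\frac{Cp}{\ln^2\ell}+\Big(\frac{C\vartheta^2}{\ell^6}+\delta\Big)\langle I-1\rangle+\delta^3 .$$

Call a gap long if it is at least $2\ell^3$. Each long gap that is reached is cut with probability at least $\sin^2\vartheta$. The removed cluster therefore contains on average at most $\Pr(I\ge2)/\sin^2\vartheta$ long gaps. Any two consecutive gaps that are not long are counted by $\mathcal N_{4\ell^3}$. By Eqs. (14) and (18),

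$$\langle I-1\rangle\le C\ell^4p/\vartheta^2+\mathcal E/c_{4\ell^3} .$$

Taking $\vartheta$ small depending on $\ell$, and then $\delta$ small, we get $\mathcal E\le Cp/\ln^2\ell+o(p)$. If $\ell\ge\ell_1$, the event in Eq. (19) forces $I\ge3$, so its probability is at most $\mathcal E/c_{\ell_1}$. Since $\ell$ is arbitrary, Eq. (19) follows.

Now apply Eq. (6) to $F=\cos\theta_1\,1(s_2\ge1)$, with $s_2=\infty$ if $N=2$. By Eqs. (18) and (19), the error is at most $Cp/\ln^2\ell+o(p)$. On $F\Psi$, the form $H-E_N$ is at least $H_c^{(2)}-\delta\rho(0)$. Lemma 1 then shows that, for the last two particles of $F\Psi$,

$$\hat K\le Cp/\ln^2\ell+o(p).$$

For a two-body amplitude $\Phi(x,y)$ with on-site amplitude $\Phi_\Delta(y)$, the form $\hat K$ is the kinetic energy in $x$ of

$$\Phi(x,y)-\psi(x,y)\Phi_\Delta(y).$$

This difference vanishes when $x$ and $y$ share a site. By Eq. (3), its squared norm at distance $s$ is therefore at most $Cs\hat K$. The part of $\Psi$ with $s\le\ell^2$ and $s_2=0$ has weight $o(p)$. Letting $\ell\to\infty$ gives the first claim of Eq. (17).

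For the second claim, treat $\cos\theta_1\Psi$ and $\sin\theta_1\Psi$ separately, at the cost given in Eq. (18). The bound on $\hat K$ and the exponential convergence of $\psi$ control the first part. In the second part, Eq. (6) bounds the kinetic energy of the last particle by $Cp/\ln^2\ell+\delta^3$. Again let $\ell\to\infty$.

Finally, $\sum_s\rho(s)=1$ and $|\psi(s)|\to\gamma>0$ force $p\to0$. ∎

### D. Binding of two clusters

**Lemma 4.** *Assume Eq. (14), or $N,M\le2$. Then Eq. (13) holds for small $\delta>0$, with constants independent of $N$ and $M$.*

The idea is that joining two edges gains kinetic energy of order $\rho(0)$. A logarithmic cutoff avoids three-body collisions at an arbitrarily small fraction of this gain.

*Proof.* Take $\Psi$ and $\Psi'$ as in Sec. IV C, with $N$ and $M$ particles. By the symmetry $a_j\to a_{-j}$, $d_j\to-d_{-j}$, Lemma 3 also applies to the left edge of $\Psi'$. We mark its quantities by primes. For a one-particle cluster we set $\chi=1$ and $\rho=0$, and sum over the position instead of $s$. The estimates needed below then follow from $K\le\delta^3$.

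In a configuration of $N+M$ particles, let $x=x_N$ and $r=x_{N+1}-x_N$. Let $s$ and $s'$ be the gaps to the left and right of this middle pair. Put $\tilde\psi=-\psi/\gamma$, which tends to the unit vector $e_{aa}$ as $r\to\infty$. Its amplitude at $r=0$ is $-1/\gamma$. With $A_0=A_0'=0$, define

$$
\begin{aligned}
\Phi_1&=\mathcal A(\Psi\otimes\Psi'):=1(r\ge1)\,\Psi\otimes\Psi'+\big[\tilde\psi(r)-1(r\ge1)e_{aa}\big]A_sA'_{s'},\\
\Phi&=e^{-\kappa r}\chi(\max\{s,r\})\,\chi(\max\{s',r\})\,\Phi_1 ,
\end{aligned}\tag{20}
$$

where $\kappa$ is a small fixed multiple of $\delta$.

We sum all norms and expectation values over the translates of $\Psi'$. The sums over $r$, over the left configurations and over the right configurations then become independent. In particular, $\|\Phi\|^2\le C/\kappa$.

Let $E=E_N+E_M$. We write $\approx$ for equality up to $(\varepsilon_\ell+o(1))(p+p')$, where $\varepsilon_\ell\to0$ as $\ell\to\infty$. The residuals in the eigenvalue equations for $\Psi$ and $\Psi'$ contribute $O(\delta^3/\kappa)\approx0$, and we drop them.

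*Step 1: cutoffs.* By Lemma 3, $\rho(s)\le Cp+o(p)$ for $s\le\ell^2+1$. Also,

$$\sum_{s,r}|\nabla\chi(\max\{s,r\})|^2\le C/\ln\ell .$$

The error in Eq. (6) is thus at most $C\kappa$ plus a term $\approx0$, with $C$ independent of $\ell$.

Let $S=(H-E)\Phi_1$. For $r\ge2$ it equals $[H,\mathcal A](\Psi\otimes\Psi')$. This commutator has size $O(e^{-cr})$ and changes $s,s'$ by at most one. The product of the two cutoffs differs from $\chi(s)\chi(s')$ only if $r>\ell$ and $\min\{s,s'\}<\ell^2$. By Eq. (18), that region contributes $O(\ell^4e^{-c\ell})(p+p')\approx0$. Hence, up to terms $\approx0$,

$$\langle\Phi,(H-E)\Phi\rangle\le C\kappa+J,\qquad J=\langle e^{-2\kappa r}\chi(s)^2\chi(s')^2\Phi_1,S\rangle . \tag{21}$$

In $J$ the middle pair is separated from all other particles. The eigenvalue equations for $\Psi$ and $\Psi'$ then give

$$S=\big(H^{(2)}\mathcal A-\mathcal AK^{(2)}\big)(\Psi\otimes\Psi').$$

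Here $H^{(2)}$ is the Hamiltonian of the pair, and $K^{(2)}$ is the sum of the free kinetic energies of the two edge particles.

*Step 2: sums over one cluster.* Write $(V,W)=\sum_s\chi(s)^2\langle V_s,W_s\rangle$, and call $\nabla A$ and $B$ *small*. By Eq. (17), a bracket with two small entries is $\approx0$. So is $\sum_s|\nabla\chi^2|\,\|A_s\|\,\|W_s\|$ for small $W$, because $\chi^2$ has total variation one. Summation by parts shows that shifting $s$ by one site in an entry of $(A,W)$ changes it by a term $\approx0$.

We claim that

$$(A,A)=1+o(1),\qquad (A,\nabla A)\approx-\tfrac12\gamma^2\rho(0),\qquad (A,B)\approx-\frac\alpha h(A,\nabla A). \tag{22}$$

The first relation follows from $p\to0$. The second follows from Eq. (17), summation by parts and the identity

$$2\langle A_s,\nabla A_s\rangle=\nabla\|A_s\|^2-\|\nabla A_s\|^2 .$$

For the third, test the eigenvalue equation of $\Psi$ against the state with components $(\chi^2B,-\chi^2A)$. The Hamiltonian of the other $N-1$ particles enters only through its commutator with $\chi^2$, taken between $B$ and $A$. This is $\approx0$. The kinetic energy of the last particle leaves $2h(A,B)+2\alpha(A,\nabla A)\approx0$, as claimed.

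*Step 3: evaluation of $J$.* The term $-\delta D$ in $H^{(2)}$ contributes $-\delta\gamma^{-2}(1+o(1))$.

The remaining operator $H_c^{(2)}\mathcal A-\mathcal AK^{(2)}$ has range one and coefficients $O(e^{-cr})$. It annihilates the constant function $e_{aa}$, because $H_c\tilde\psi=0$. Every remaining term of $J$ is therefore a product of a left and a right bracket, with at least one small entry. We may replace $e^{-2\kappa r}$ by $1$ in these terms.

A term with two small entries in the same bracket is $\approx0$. A term with one in each bracket is $O(pp')\approx0$. By Eq. (22), the terms whose only small entry is on the left sum to $C_*(A,\nabla A)$, up to $\approx$. The constant $C_*$ is found by inserting the profile $(A,B)=(x,-\alpha/h)$ on the left and $(1,0)$ on the right. Both profiles are annihilated by $K$, so

$$C_*=\sum_{r\ge0}\tilde\psi(r)\cdot H_c^{(2)}\Big[x\tilde\psi-\frac\alpha h1(r\ge1)e_{da}\Big](r).$$

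Truncate this sum at $r=R$. Only the matrix elements between $R$ and $R+1$ survive. For the first term in the square bracket, this is because $H_c(x\tilde\psi)=[H_c,x]\tilde\psi$ and $[H_c,x]$ is real antisymmetric on functions of $r$. For the second, it is because $H_c$ is symmetric and annihilates $\tilde\psi$. As $R\to\infty$, the two boundary terms tend to $t$ and $-2\alpha^2/h$. Therefore

$$C_*=t-2\alpha^2/h>0 .$$

The right cluster gives the mirror image of this contribution. Altogether,

$$\langle\Phi,(H-E)\Phi\rangle\le C\kappa-\frac\delta{\gamma^2}-\frac{C_*\gamma^2}2\big[\rho(0)+\rho'(0)\big]+(\varepsilon_\ell+o(1))(p+p').$$

By Lemma 3, $p+p'\le C[\delta+\rho(0)+\rho'(0)]$. Choose $\kappa/\delta$ small, then $\ell$ large, and then $\delta$ small. The right side is at most $-c\delta$. Since $\|\Phi\|^2\le C/\delta$, the variational principle gives Eq. (13). ∎

The cases $N=M=1$ and $N=M=2$ give $E_2<0$ and $E_4<2E_2$ for every $h>2\alpha^2/t$ and small $\delta>0$. Since $E_2$ is nonincreasing in $u$, this proves Theorem 1(b). For $h\ge h_0$, Lemmas 2 and 4 prove Eq. (13) for all $N$ and $M$.

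### E. Density jump

We now complete the proof of Theorem 2. For $u\le u_c$, Lemma 2 gives $H\ge H_c\ge0$, so $E_N=0$ for all $N$.

For an upper bound on the jump, divide a chain of $L$ sites into boxes of $\ell$ sites. This shows that $\mathcal N_\ell\ge N-2(L/\ell+1)$. A ground state has $H-\nu N\le0$, so Eq. (14) bounds the limiting hole density by

$$\frac2\ell+\frac{\delta_++2\nu_+}{c_\ell}.$$

Here $\ell$ is arbitrary. Hence $n_0=0$ for $\delta\le0$, and $n_0\to0$ as $\delta\downarrow0$.

For the lower bound, let $0<\delta<\delta_0$. By Eq. (13), $H-E_N\ge c\delta^2$ on states in which a given gap $s_i$ is nonzero. For large $\Lambda$, take a normalized $\Psi$ with $\|(H-E_N)\Psi\|\le\Lambda^{-2}$. Equation (6) with $F=\min\{s_i,\Lambda\}$ gives

$$\langle\min\{s_i,\Lambda\}^2\rangle\le C/\delta^2\qquad\text{for every } i .$$

Delete the configurations in which some gap is at least $\Lambda$. Their weight is at most $CN/(\delta\Lambda)^2$. For $\Lambda$ large at fixed $N$, we obtain a normalized state with energy at most $E_N+1$ and mean length $\langle x_N-x_1+1\rangle\le CN/\delta$.

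Decompose this state according to the values of $x_1$ and $x_N$. Dropping the hops of these two coordinates changes the energy by at most $C$. Each component lives on an interval of some length $L$, where $H-\nu N\ge-\mathcal P(\nu)L$. Averaging over the components gives

$$E_N+C-\nu N\ge-\mathcal P(\nu)\,CN/\delta .$$

Letting $N\to\infty$ yields $\mathcal P(\nu)\ge c\delta\,(\nu-e_*)$. Thus $n_0\ge c\delta$. ∎

## V. Conclusion

We have shown that the phase diagram of the spin-orbit coupled attractive Fermi gas contains more than the four homogeneous phases of Ref. [2]. At strong coupling, part of the BI boundary is first order and borders a region of phase separation. This part ends at a tricritical point given exactly by Eq. (7). The pairing resonance makes any two clusters bind, while the induced three-body repulsion keeps the resulting liquid dilute.

The field $h_0$ and the width $\delta_0$ are not explicit, and we have not proved a density jump at $U=-2$, $t=\alpha=1$. There we proved that $\mu_{\rm BI}=h$ for $h\ge2.3$, and that clusters of more than two holes destroy the BI just below $h_*\approx2.199$. Theorem 2 extends to every field at which the single inequality (14) holds. Establishing it at moderate coupling is left for future work, as are the correlation exponents of the self-bound liquid.
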